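# A short proof of Pouzet's theorem on zero divisors in orbit algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouzet proved that if two nonzero homogeneous elements of a set algebra in characteristic zero have product zero, then their supports have a common transversal whose size is bounded in terms of the two degrees. He deduced Cameron's conjecture that the orbit algebra of a permutation group with no finite orbit is an integral domain. We prove the full theorem in about a page, using only induction and the Leibniz rule. The proof replaces Pouzet's Ramsey-type bound by $2(m!\,n)^m$ for degrees $m,n\ge 1$. As a supplement, we deduce Cameron's second, stronger conjecture.

## 1. Introduction

Throughout, $K$ is a field of characteristic zero and $E$ is a set, finite or infinite. A *form of degree $d$* is a function from the finite subsets of $E$ to $K$ that vanishes on all sets of size other than $d$. The *set algebra* $S(E)$ consists of the finite sums of forms, with the product

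$$(uv)(Q)=\sum_{P\subseteq Q}u(P)\,v(Q\setminus P).$$

It is a commutative, associative, graded algebra, and its forms of degree $0$ are the scalars. One may think of $u$ as the series $\sum_P u(P)\prod_{x\in P}X_x$ in commuting variables with $X_x^2=0$.

The *support* of $u$ is $\operatorname{supp}u=\{P:u(P)\ne0\}$. A *transversal* of a family of sets is a set that meets every member of the family.

Define integers $t(m,n)$, for $m,n\geq 0$, by

$$t(0,n)=0,\qquad t(m,n)=2n+\sum_{k=1}^{n}t(m-1,km)+t(m-1,n)\quad(m\ge1).$$

**Theorem 1.** *Let $f,g\in S(E)$ be nonzero forms of degrees $m,n$ with $fg=0$. Then $\operatorname{supp}f\cup\operatorname{supp}g$ has a transversal of size at most $t(m,n)$.*

Let $R$ be a relational structure on $E$, of arbitrary signature. A *copy* of a finite set $P\subseteq E$ is a subset of $E$ on which $R$ induces a structure isomorphic to the one induced on $P$. The forms that take equal values on copies span a subalgebra of $S(E)$, the *age algebra* $A[R]$. The *kernel* of $R$ is the set of points $x$ for which there is a finite set all of whose copies contain $x$. Equivalently, deleting $x$ changes the age of $R$.

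For a permutation group $G$ on $E$, the *orbit algebra* $A[G]$ is defined in the same way, with the sets $\gamma P$ ($\gamma\in G$) as the copies of $P$.

**Theorem 2.** *The algebra $A[R]$ is an integral domain if and only if the kernel of $R$ is empty. The algebra $A[G]$ is an integral domain if and only if $G$ has no finite orbit.*

### Previous work

Cameron introduced the orbit algebra and conjectured the statement about groups; see [1, 2]. Partial results were obtained by Cameron [2] and Gilbey [4]. Pouzet [10] proved Theorem 1 with a much larger bound, and deduced Theorem 2. To my knowledge his is the only earlier proof, and later papers such as [3, 11] quote the result from it.

Pouzet's proof is an induction on $m$ with three further ingredients:

- a partition of $K\setminus\{0\}$ into finitely many classes to prevent cancellation, obtained from the compactness theorem of first-order logic;
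- Ramsey's theorem, used to extract a substructure that is invariant along a linear order;
- a coding of finite sets by words, with an analysis of leading terms of shuffle products.

Let $\tau(m,n)$ be the best possible bound in Theorem 1. Pouzet showed that $\tau(m,n)\ge(m+1)(n+1)-2$ for $m,n\geq1$. By a separate argument, based on the Gottlieb–Kantor theorem on inclusion matrices [5, 7], he showed that $\tau(1,n)=2n$. His upper bound for $\tau(2,2)$ is $2(r+2)$, where $r$ is the Ramsey number for a monochromatic $4$-clique in $5^{30}$ colours.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses none of the three ingredients above and quotes no outside result. Section 3 gives the short deduction of Theorem 2. These two sections form a complete proof of Pouzet's theorems.

There are also two supplements.

First, the bound is explicit. Section 4 shows that

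$$t(1,n)=2n,\qquad t(2,n)=2n^2+6n,\qquad t(m,n)\le 2(m!\,n)^m\quad(m,n\ge1).$$

Thus $\tau(m,n)$ is bounded by a polynomial in $n$ for each fixed $m$, and $\tau(2,2)\le20$. The sharp upper bound for $m=1$ needs no separate argument.

Second, let $e$ be the form of degree $1$ that equals $1$ on every singleton. Cameron also conjectured the following statement [2]. It is recorded but not proved in [10], and I know of no earlier proof. Section 5 deduces it from Theorem 1.

**Theorem 3.** *Let $G$ be a permutation group on an infinite set. Then $A[G]/eA[G]$ is an integral domain if and only if $G$ has no finite orbit.*

### Sources of the ideas

Steps 1 and 2 of the proof adapt two classical devices from differential algebra [8, Chapter I]. One is to differentiate a vanishing product and multiply by a factor. The other is to differentiate a vanishing power and divide by the exponent. The induction on $m$ and the idea of Step 3 come from Pouzet [10], as does the route from Theorem 1 to Theorem 2.

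## 2. Proof of Theorem 1

For $T\subseteq E$, say that $u=v$ *off $T$* if $u(Q)=v(Q)$ for every finite $Q\subseteq E\setminus T$. Thus $u=0$ off $T$ exactly when $T$ is a transversal of $\operatorname{supp}u$. Restriction $S(E)\to S(E\setminus T)$ is an algebra homomorphism, so equations off $T$ can be added and multiplied as usual. They remain true if $T$ is enlarged.

For $x\in E$, put $(\partial_xu)(Q)=u(Q\cup\{x\})$ if $x\notin Q$, and $(\partial_xu)(Q)=0$ otherwise. The operator $\partial_x$ lowers degrees by one. Splitting the sum for $(uv)(Q\cup\{x\})$ according to whether $x\in P$ gives the Leibniz rule

$$\partial_x(uv)=(\partial_xu)\,v+u\,\partial_xv\qquad\text{off }\{x\}.$$

If $u=0$ off $T$ and $x\notin T$, then $\partial_xu=0$ off $T$. So *an equation that holds off $T$ may be differentiated by the usual rules at any $x\notin T$, and the result holds off $T\cup\{x\}$.*

We use induction on $m$, for all $n$ and $E$ simultaneously. If $m=0$, then $f$ is a nonzero scalar and $fg=0$ is impossible. Let $m\ge1$. The induction hypothesis, applied in $S(E\setminus T)$, gives a cancellation rule.

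> **(C)** Let $u,v$ be forms of degrees $m-1$ and $d$. Suppose that $uv=0$ off a finite set $T$, and that $u$ is nonzero on some set disjoint from $T$. Then $v=0$ off a set $T'\supseteq T$ with $|T'|\le|T|+t(m-1,d)$.

(If $v=0$ off $T$ already, take $T'=T$.)

**Step 1: $f^{n+1}=0$ off a set of size $n$.**

Choose $B=\{b_1,\dots,b_n\}$ with $g(B)\ne0$. Put $g_0=g$ and $g_j=\partial_{b_j}g_{j-1}$. We claim that

$$f^{j+1}g_j=0\quad\text{off }\{b_1,\dots,b_j\}\qquad(0\le j\le n).$$

For $j=0$ this is the hypothesis. Suppose that $f^jg_{j-1}=0$ off $\{b_1,\dots,b_{j-1}\}$. Differentiate at $b_j$ and multiply by $f$:

$$j\,(\partial_{b_j}f)\,f^jg_{j-1}+f^{j+1}g_j=0\quad\text{off }\{b_1,\dots,b_j\}.$$

The first term vanishes off this set, which proves the claim. Since $g_n$ is the nonzero scalar $g(B)$, we obtain $f^{n+1}=0$ off $B$.

**Step 2: if $k\ge1$ and $f^{k+1}=0$ off a finite set $T$, then $f^k=0$ off a set of size at most $|T|+1+t(m-1,km)$.**

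This is clear if $f=0$ off $T$. Otherwise choose $P\in\operatorname{supp}f$ disjoint from $T$, and choose $x\in P$. Differentiate $f^{k+1}=0$ at $x$ and divide by $k+1$:

$$(\partial_xf)\,f^k=0\quad\text{off }T\cup\{x\}.$$

The form $\partial_xf$ is nonzero on $P\setminus\{x\}$, which is disjoint from $T\cup\{x\}$. Since $f^k$ has degree $km$, rule (C) gives the assertion.

**Step 3: a common transversal.**

Start from Step 1 and apply Step 2 with $k=n,n-1,\dots,1$. This gives a transversal $T$ of $\operatorname{supp}f$ with

$$|T|\le 2n+\sum_{k=1}^n t(m-1,km).$$

Shrink $T$ to a minimal transversal. It is nonempty because $f\neq0$, so choose $x\in T$. By minimality, some $P\in\operatorname{supp}f$ has $P\cap T=\{x\}$. Hence $\partial_xf$ is nonzero on $P\setminus\{x\}$, which is disjoint from $T$.

Differentiating the original equation $fg=0$ at $x$ gives $(\partial_xf)\,g+f\,\partial_xg=0$ off $\{x\}$. Since $f=0$ off $T$, it follows that

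$$(\partial_xf)\,g=0\quad\text{off }T.$$

By (C), $g=0$ off a set $T'\supseteq T$ with $|T'|\le|T|+t(m-1,n)\le t(m,n)$. This set is a transversal of both supports. ∎

*Remark.* Characteristic zero was used only to divide by $k+1$. The hypothesis cannot be dropped. In characteristic $p$ with $E$ infinite, we have $e\cdot e^{p-1}=0$ and $e^{p-1}\ne0$, while $\operatorname{supp}e$ has no finite transversal.

## 3. Proof of Theorem 2

We treat $R$ and $G$ together. Call a point $x$ *unavoidable* if there is a finite set all of whose copies contain $x$. For $R$, these points form the kernel. For $G$, they are the points with finite orbit. Indeed, if $x\in\gamma P$ for all $\gamma\in G$, then the orbit of $x$ lies in $P$. Conversely, a finite orbit is its own only copy.

The next lemma is well known. For groups it is Neumann's separation lemma [9].

**Lemma 4.** *If no point is unavoidable, then for all finite $P,T\subseteq E$, some copy of $P$ is disjoint from $T$.*

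*Proof.* We use induction on $|T|$, for all $P$ simultaneously. The case $T=\emptyset$ is trivial, so let $x\in T$. For each $y\in P$, choose a copy $P_y$ of $P$ that avoids $y$, and put $F=P\cup\bigcup_{y\in P}P_y$. The set $F$ contains a copy of $P$ even after any one point is deleted, and so does every copy of $F$. By induction, some copy $F'$ of $F$ is disjoint from $T\setminus\{x\}$. A copy of $P$ inside $F'\setminus\{x\}$ is then disjoint from $T$. ∎

Suppose that no point is unavoidable, and that two nonzero elements of the algebra have product zero. Their components of highest degree are nonzero forms $f,g$ in the algebra with $fg=0$. By Theorem 1, $\operatorname{supp}f$ has a finite transversal. But $\operatorname{supp}f$ is nonempty and closed under taking copies, so this contradicts Lemma 4.

Conversely, suppose that every copy of a finite set $P$ contains $x$. Let $f$ be the indicator function of the family of copies of $P$. It is a nonzero element of the algebra, and $f^2=0$ because no two copies are disjoint. ∎

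This completes the proof of Pouzet's theorems. The remaining sections prove the two supplements.

## 4. The size of the bound

The recursion gives $t(1,n)=2n$ and

$$t(2,n)=2n+\sum_{k=1}^n4k+2n=2n^2+6n.$$

We prove $t(m,n)\le2(m!\,n)^m$ for $m,n\ge1$ by induction on $m$. Equality holds for $m=1$. Let $m\ge2$ and put $a=(m!\,n)^{m-1}$. Then $2n\le a$, and the induction hypothesis gives

$$t(m-1,km)\le 2a\quad(1\le k\le n),\qquad t(m-1,n)\le \frac{2a}{m^{m-1}}\le a.$$

Therefore

$$t(m,n)\le(2n+2)a\le4na\le2(m!\,n)^m.$$

Pouzet [10] raised the possibility that $\tau(m,n)$ is at most quadratic in $m+n$. We do not settle that question.

## 5. Cameron's second conjecture

We apply Theorem 1 after a substitution that sends $e$ to $0$.

A *pairing* is a family $M=((x_i,y_i))_{i\in I}$ of ordered pairs of points of $E$, in which all the points are distinct. For $u\in S(E)$, define $u^M\in S(I)$ by

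$$u^M(J)=\sum_{L\subseteq J}(-1)^{|L|}\,u\bigl(\{x_i:i\in J\setminus L\}\cup\{y_i:i\in L\}\bigr)$$

for finite $J\subseteq I$. In terms of series, this is the substitution $X_{x_i}\mapsto Z_i$, $X_{y_i}\mapsto-Z_i$, with all other variables sent to $0$, where $Z_i^2=0$. So $u\mapsto u^M$ is a degree-preserving algebra homomorphism, and $e^M=0$.

If $u$ is a form of degree $d$ and $|I|=d$, call the scalar $u^M(I)$ the *difference of $u$ along $M$*. All differences of a form divisible by $e$ vanish. We need the converse. For finite sets this is the dual form of a classical description of null designs, due to Graver and Jurkat [6]. We include a proof.

**Lemma 5.** *Let $E$ be infinite, and let $u$ be a form all of whose differences vanish. Then $u\in eS(E)$. If $u\in A[G]$, then $u\in eA[G]$.*

*Proof.* For finite $X\subseteq E$, let $S_d(X)$ be the space of forms of degree $d$ in $S(X)$. Let $N_d(X)$ be the subspace of those whose differences along pairings in $X$ all vanish. The empty pairing shows that $N_0(X)=0$. Put $D_X=\sum_{x\in X}\partial_x$.

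We first show, by induction on $d$, that $D_X$ is injective on $N_d(X)$. We may assume $1\le d\le|X|$. Let $w\in N_d(X)$ with $D_Xw=0$. Take distinct $x,y\in X$, and let $w'$ be the restriction of $\partial_xw-\partial_yw$ to $X'=X\setminus\{x,y\}$. Every difference of $w'$ is a difference of $w$, so $w'\in N_{d-1}(X')$. For $Q\subseteq X'$ we have

$$(D_{X'}w')(Q)=(D_Xw)(Q\cup\{x\})-(D_Xw)(Q\cup\{y\})=0,$$

because the two terms $w(Q\cup\{x,y\})$ in the middle expression cancel. By induction, $w'=0$. Thus $w(P)$ is unchanged when one point of $P$ is exchanged for a point of $X\setminus P$. So $w$ has a constant value $c$ on the $d$-subsets of $X$. Now $D_Xw=0$ gives $(|X|-d+1)c=0$, and hence $w=0$.

For $d\ge1$, the map $D_X:S_d(X)\to S_{d-1}(X)$ is the transpose of multiplication by $e$ in the natural bases. Therefore

$$\dim N_d(X)\le\operatorname{rank}D_X=\dim eS_{d-1}(X).$$

Since $eS_{d-1}(X)\subseteq N_d(X)$, these two spaces are equal.

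Now let $d$ be the degree of $u$. If $d=0$, then $u=0$. Otherwise, for every finite $X\subseteq E$, the restriction of $u$ to $X$ equals $ev_X$ for some $v_X\in S_{d-1}(X)$. When $|X|>2(d-1)=t(1,d-1)$, Theorem 1 shows that $v_X$ is unique, since the only transversal of $\operatorname{supp}e$ in $X$ is $X$ itself. These forms $v_X$ are therefore compatible under restriction, and they define a unique form $v$ of degree $d-1$ on $E$ with $u=ev$. If $u$ is $G$-invariant, then so is $v$, by uniqueness and the invariance of $e$. ∎

**Proof of Theorem 3.** Suppose that $G$ has no finite orbit. The ideal $eA[G]$ is proper and homogeneous. If it is not prime, there are forms $f,g\in A[G]\setminus eA[G]$ with $fg\in eA[G]$. Neither form can be a scalar.

By Lemma 5, $f$ has a nonzero difference along some pairing $M_f$, and $g$ has one along some pairing $M_g$. Since $f$ is invariant, it has the same nonzero difference along every translate $\gamma M_f$. By Lemma 4, we can choose successive translates $\gamma_1M_f,\gamma_2M_f,\dots$ whose point sets are disjoint from one another and from that of $M_g$.

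Let $M$ be the union of $M_g$ and all these translates. Then $g^M\ne0$, and $\operatorname{supp}f^M$ contains infinitely many pairwise disjoint sets. But $f^Mg^M=(fg)^M=0$, because $e^M=0$. This contradicts Theorem 1.

Conversely, let $O$ be a finite orbit. Let $u\in A[G]$ be the form of degree $1$ that equals $1$ on the singletons in $O$ and $0$ on the others. Since $E$ is infinite, $u$ is not a scalar multiple of $e$, so $u\notin eA[G]$. Since $u^{|O|+1}=0$, the quotient is not an integral domain. ∎
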